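# Horns, slices, and higher Segal objects beyond the additive case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyckerhoff, Jasso and Walde proved that slice descent implies outer horn descent, which implies the even Segal conditions. They reversed the second implication in abelian categories and stable ∞-categories. We determine what is needed to reverse each implication. In a hypercomplete ∞-topos, horn descent is equivalent to a Segal condition together with the existence of fillers. This extends their classification to Kan complexes, quasi-categories, simplicial ∞-groups and regular Mal'cev categories. In any ∞-category with finite limits, $m$-dimensional slice descent is equivalent to outer horn descent together with $m-1$ explicit, independent conditions. We also classify the odd Segal conditions for 2-simplicial stable ∞-categories.

## 1. Introduction

Fix $m\ge1$. Let $X$ be a simplicial object in an ∞-category with finite limits. It *has descent* for $K\subseteq\Delta^n$ if the map $X_n\to X(K)$ to the object of $K$-membranes is an equivalence. A horn $\Lambda^n_i$ is *left* if $i=0$, *right* if $i=n$, and *inner* otherwise. We call $X_n\to X(\Lambda^n_i)$ a *horn map*. "Above $m$" means "for all $n>m$".

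There are four *Segal conditions of level $m$*, recalled in §2: lower $(2m-1)$, lower $2m$, upper $2m$, and upper $(2m+1)$. The first is the strongest and the last is the weakest. "$2m$-Segal" means both lower and upper $2m$-Segal.

### Previous results

Dyckerhoff, Jasso and Walde [DJW, §§3–4] compare three conditions:

* **(I)** $X$ has descent for all $m$-dimensional slices (defined in §4).
* **(II)** $X$ has left and right horn descent above $m$.
* **(III)** $X$ is $2m$-Segal.

They prove (I) ⇒ (II) ⇒ (III), and (II) ⇒ (I) when $m=1$. They also prove that inner horn descent above $m$ implies the lower $(2m-1)$-Segal condition. Their classification [DJW, Theorems 4.12 and 4.27] says that, in an abelian category or a stable ∞-category, (II) and (III) are both equivalent to the vanishing of the normalized chains above degree $m$.

The closest later results I know are the following.

* Walde [W] describes the higher Segal conditions by cartesian cubes.
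* Hackney and Lynd [HL] show that the four conditions of level $m$ coincide for *symmetric* simplicial objects.
* Hackney [H] shows that a simplicial set is $d$-Segal exactly when it is $(d+1)$-coskeletal and satisfies the condition in the two lowest relevant dimensions.
* Dyckerhoff [D2, Theorem 9.4] gives the categorified statement announced in [DJW]: a 2-simplicial stable ∞-category is $2m$-Segal exactly when its normalized chains vanish above degree $m$.

### New results

The first theorem removes additivity from the classification.

**Theorem A.** *Let $X$ be a simplicial object in a hypercomplete ∞-topos, for example a simplicial set or simplicial space. Let $\mathcal H$ be the family of left horns, of right horns, or of inner horns above $m$. The following are equivalent.*

1. *The horn maps of $X$ for $\mathcal H$ are equivalences.*
2. *These maps are effective epimorphisms, and $X$ is upper $(2m+1)$-Segal.*

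*For $m\ge2$, the implication (2) ⇒ (1) fails in every ∞-topos that is not hypercomplete.*

In particular, in a hypercomplete ∞-topos, (II) is equivalent to (III) together with the existence of outer horn fillers above $m$. The implication (1) ⇒ (2) follows from [DJW]. The converse and its sharpness are new.

Call a simplicial object $X$ in an ∞-category $\mathcal C$ with finite limits *Kan* if there is a jointly conservative family of finite-limit-preserving functors from $\mathcal C$ to hypercomplete ∞-topoi, each sending all horn maps of $X$ to effective epimorphisms.

**Corollary A′.** *For a Kan simplicial object the following are all equivalent: each of the four Segal conditions of level $m$; each of left, right and inner horn descent above $m$; and condition (I). The following objects are Kan:*

* (a) *Kan complexes;*
* (b) *all simplicial objects in a regular Mal'cev category, such as groups, rings, Lie algebras, or any semi-abelian category;*
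* (c) *all simplicial group objects in an ∞-category with finite limits.*

*In case (c), and in semi-abelian categories, the conditions hold exactly when $N_n=\operatorname{fib}(X_n\to X(\Lambda^n_0))$ is trivial for all $n>m$.*

*For a quasi-category, each Segal condition of level $m$ is equivalent to uniqueness of inner horn fillers above $m$.*

Objects of abelian categories and of stable ∞-categories are canonically group objects. So case (c) contains both classification theorems of [DJW].

The second theorem settles the relation between (I) and (II) for every $m$. For $1\le c\le m+1$, let $W_c\subset\Delta^{m+2}$ be the subcomplex whose minimal non-faces are
$$\{0,\dots,m+1\}\setminus\{c\}\qquad\text{and}\qquad\{1,\dots,m+2\}\setminus\{c\}.$$

**Theorem B.** *In any ∞-category with finite limits, (I) holds if and only if (II) holds and $X$ has descent for $W_2,\dots,W_m$.*

*For each $2\le c\le m$ there is a finite simplicial set that satisfies (II) and has descent for all of these complexes except $W_c$. In particular, (II) does not imply (I) for any $m\ge2$.*

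The third theorem treats 2-simplicial stable ∞-categories in the sense of [D1]. Their normalized chains are the full subcategories $N_n=\bigcap_{i\ge1}\ker d_i\subseteq X_n$, with differential $d_0$.

**Theorem C.** *Let $X$ be a 2-simplicial stable ∞-category.*

1. *Each of the lower $2m$-, upper $2m$- and upper $(2m+1)$-Segal conditions is equivalent to $N_n=0$ for all $n>m$.*
2. *$X$ is lower $(2m-1)$-Segal if and only if $N_n=0$ for all $n>m$ and $d_0\colon N_m\to N_{m-1}$ is fully faithful.*

The new content of Theorem C is the two odd-dimensional statements. The proof also recovers the even case recorded in [D2].

## 2. Preliminaries

A *complex* on a finite linearly ordered set $V$ is a nonempty family $K$ of subsets of $V$ that is closed under taking subsets. We regard it as a simplicial subset of $\Delta^V$. Then $X(K)$ is the limit of the objects $X_A$ over the nonempty $A\in K$, and
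$$X(K\cup L)\simeq X(K)\times_{X(K\cap L)}X(L).$$
We say that $K\cup\Delta^U$ is obtained by *attaching $\Delta^U$ along $K\cap\Delta^U$*. The map $X(K\cup\Delta^U)\to X(K)$ is then a base change of $X_U\to X(K\cap\Delta^U)$.

An inclusion $K\subseteq L$ is *local* if $X(L)\to X(K)$ is an equivalence. A complex on $V$ is *local* if its inclusion in $\Delta^V$ is local. We often omit braces around singletons.

For $\emptyset\ne J\subsetneq V$, put
$$H(V,J)=\{A\subseteq V: J\not\subseteq A\}=\bigcup_{j\in J}\Delta^{V\setminus j}.$$
Thus $\Lambda^n_i=H([n],[n]\setminus i)$ and
$$X(H(V,J))\simeq\lim_{\emptyset\ne E\subseteq J}X_{V\setminus E}.\tag{2.1}$$
If $j\in J$ and $J'=J\setminus j$ is nonempty, then
$$H(V,J)=H(V,J')\cup\Delta^{V\setminus j},\qquad H(V,J')\cap\Delta^{V\setminus j}=H(V\setminus j,J').\tag{2.2}$$

A subset of $V$ is *gapped* if it contains no two consecutive elements of $V$. We use the following form of the Segal conditions. It agrees with the definition by cyclic polytopes, by Walde's theorem [W] and Poguntke's path space criterion [P]. See [HL, §3] or [H, §2] for this formulation.

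> Consider the complexes $H([n],J)$, for all $n$ and all gapped $J\subset[n]$ with $|J|=m+1$. Then $X$ is
> * lower $(2m-1)$-Segal if all of them are local;
> * lower $2m$-Segal if those with $0\notin J$ are local;
> * upper $2m$-Segal if those with $n\notin J$ are local;
> * upper $(2m+1)$-Segal if those with $0,n\notin J$ are local.

A complex $K$ is a *cone with apex $v$* if $A\in K$ implies $A\cup v\in K$. The next lemma is standard.

**Lemma 2.1.** *Let $K$ be a cone on $V$ with apex $v$. Then $\Delta^V$ is obtained from $K$ by successively attaching the simplices $\Delta^{A\cup v}$ along the horns $H(A\cup v,A)$. Here $A$ runs through the subsets of $V\setminus v$ that are not in $K$.*

*Proof.* Take the sets $A$ in order of increasing size. When $A$ is reached, the only missing subsets of $A\cup v$ are $A$ and $A\cup v$. ∎

The horn attached for $A$ is a copy of $\Lambda^{|A|}_i$, where $i$ is the position of $v$ in $A\cup v$.

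The complex $H([n],J)$ is a cone with apex any $v\notin J$. For gapped $J$, take $v=0$, $v=n$ or $v=\min J+1$. This recovers three implications from [DJW]:
$$\begin{aligned}\text{left horn descent above }m&\ \Rightarrow\ \text{lower }2m\text{-Segal},\\ \text{right horn descent above }m&\ \Rightarrow\ \text{upper }2m\text{-Segal},\\ \text{inner horn descent above }m&\ \Rightarrow\ \text{lower }(2m-1)\text{-Segal}.\end{aligned}\tag{2.3}$$

## 3. Proof of Theorem A

We use these facts about ∞-topoi [HTT, §§6.2.3, 6.5.1 and 6.5.2, especially Propositions 6.5.1.16 and 6.5.1.20].

* The $0$-connective maps are the effective epimorphisms. If $gf$ is one, so is $g$.
* The $k$-connective maps are closed under composition and base change.
* A map is $k$-connective if its base change along an effective epimorphism is.
* A map with a $k$-connective section is $(k+1)$-connective.
* Hypercompleteness means that every map that is $k$-connective for all $k$ is an equivalence.

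By (2.3), (1) implies (2). Assume (2).

**Step 1: larger gapped sets.** We claim that $H(V,J)$ is local whenever $J$ is gapped, avoids both ends of $V$, and has at least $m+1$ elements.

The case $|J|=m+1$ is the Segal hypothesis. For larger $J$, choose $j\in J$ and put $J'=J\setminus j$. The set $J'$ is gapped and avoids the ends, both in $V$ and in $V\setminus j$. By induction and (2.2), both $H(V,J')\subset H(V,J)$ and $H(V,J')\subset\Delta^V$ are local. The claim follows by two-out-of-three.

**Step 2: realizing a given horn.** Let $\Lambda^n_i\in\mathcal H$. Put
$$V=[2n],\qquad J=\{1,3,\dots,2n-1\},\qquad U=J\cup\{2i\},$$
and let $K=H(V,J)$ and $L=K\cup\Delta^U$. The isomorphism $U\cong[n]$ identifies $K\cap\Delta^U$ with $\Lambda^n_i$. Consider the restrictions
$$X_V\xrightarrow{\,p\,}X(L)\xrightarrow{\,q\,}X(K)\xrightarrow{\,r\,}X(\Lambda^n_i),$$
and let $h\colon X_U\to X(\Lambda^n_i)$ be the horn map. These maps have four properties.

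* (i) The composite $qp$ is an equivalence, by Step 1, since $|J|=n>m$.
* (ii) The map $q$ is the base change of $h$ along $r$.
* (iii) The map $r$ is an effective epimorphism. Indeed, $rqp$ is the composite of $X_V\to X_U$ with $h$, and $X_V\to X_U$ has a section because $U\subset V$ has a monotone retraction.
* (iv) The map $p$ is a finite composite of base changes of horn maps for $\mathcal H$.

To see (iv), apply Lemma 2.1 to the cone $L$ with apex $2i$. Every set $A$ that occurs contains $J$, so $|A|>m$. In $A\cup\{2i\}$, the vertex $2i$ is first if $i=0$, last if $i=n$, and inner otherwise.

**Step 3: raising connectivity.** Suppose that all horn maps for $\mathcal H$ are $k$-connective. This holds for $k=0$ by hypothesis.

By (iv), $p$ is $k$-connective. By (i), $p(qp)^{-1}$ is a $k$-connective section of $q$, so $q$ is $(k+1)$-connective. By (ii) and (iii), $h$ is $(k+1)$-connective.

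The horn in Step 2 was arbitrary. By induction, all horn maps for $\mathcal H$ are $k$-connective for every $k$. Hypercompleteness gives (1).

**Sharpness.** Let $m\ge2$, and let $Y\to B$ be an ∞-connective map that is not an equivalence. The forgetful functor from the slice over $B$ preserves pullbacks and effective epimorphisms, and it reflects equivalences. We may therefore work in the slice and assume $B=1$.

Put $d=m+1$ and
$$X=(Y\times\Delta^d)\amalg_{Y\times\partial\Delta^d}\partial\Delta^d.$$
Then $X_V=\coprod_fY_f$, indexed by the monotone maps $f\colon V\to[d]$. Here $Y_f=Y$ if $f$ is surjective, and $Y_f=1$ otherwise.

If $|J|\ge3$, then $H(V,J)$ contains all edges, so its maps to $\Delta^d$ are again the monotone maps $f\colon V\to[d]$. Computing (2.1) over each $f$ identifies $X_V\to X(H(V,J))$ with the coproduct of the diagonal maps
$$Y_f\longrightarrow Y^{|C_f|},\qquad C_f=\{E\subseteq J: f(V\setminus E)=[d]\}.\tag{3.1}$$
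Here $|C_f|$ is the geometric realization. If $f$ is not surjective, both sides are terminal.

Let $J$ be gapped of size $m+1$, and let $f$ be surjective. A fibre of $f$ is an interval, so it can lie in $J$ only if it is a singleton. Hence $C_f$ is the full simplex on those $j\in J$ for which $\{j\}$ is not a fibre.

There is at least one such $j$. Otherwise $f(J)$ would be a gapped $(m+1)$-element subset of $[m+1]$, which is impossible for $m\ge2$. So (3.1) is an equivalence, and $X$ is even lower $(2m-1)$-Segal.

For a horn above $m$, both sides of (3.1) are ∞-connective objects, since such objects are closed under finite limits. Hence all horn maps above $m$ are effective epimorphisms. But for a horn in $\Delta^d$ and $f=\mathrm{id}$, the map (3.1) is $Y\to1$, which is not an equivalence. ∎

**Remark.** Take $Y=S^r$ in spaces. Then $Y^{|C_f|}$ is connected whenever $|J|\le r$, so all horns $\Lambda^n_i$ with $m<n\le r$ have fillers. Thus, for $m\ge2$, no bounded range of dimensions suffices in condition (2).

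## 4. Proof of Theorem B

### 4.1 Slices and height functions

Fix $n>m$. The poset of nondegenerate paracyclic simplices is
$$\mathcal P=\{\sigma\in\mathbb Z^{m+1}:\sigma_0<\dots<\sigma_m\le\sigma_0+n\},$$
with the coordinatewise order. Put $\mathbf 1=(1,\dots,1)$.

Following [DJW, §2.2], where the notion is adapted from Iyama and Oppermann, a *slice* is a subset $S\subset\mathcal P$ with two properties. It meets each orbit $\sigma+\mathbb Z\mathbf 1$ exactly once, and it contains every element of $\mathcal P$ lying between two elements of $S$. Each orbit has one element with $\sigma_0=0$, so $|S|=\binom nm$.

We identify $\sigma$ with its set of entries. If every $\sigma\in S$ is a subset of $[n]$, we call $S$ a *slice in $\Delta^n$* and write $\langle S\rangle$ for the complex it generates. Condition (I) says that all these complexes are local.

**Lemma 4.1.** *The slices are exactly the zero sets of the monotone functions $F\colon\mathcal P\to\mathbb Z$ with $F(\sigma+\mathbf 1)=F(\sigma)+1$. The slice lies in $\Delta^n$ exactly when*
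$$\sigma_m-n\le F(\sigma)\le\sigma_0\qquad\text{for all }\sigma\in\mathcal P.\tag{4.1}$$

*Proof.* Such a zero set is clearly a slice. Given a slice $S$, define $F$ by $\sigma-F(\sigma)\mathbf 1\in S$.

Let $\sigma\le\rho$, and translate both so that $F(\rho)=0$. If $F(\sigma)>0$, then $\sigma-F(\sigma)\mathbf 1\le\sigma\le\rho$ forces $\sigma\in S$, a contradiction. So $F$ is monotone. Finally, (4.1) says that $\sigma-F(\sigma)\mathbf 1\subseteq[n]$. ∎

Let $S$ be a slice in $\Delta^n$. By (4.1), it contains every $(m+1)$-element subset of $[n]$ that contains both $0$ and $n$. Let $S^\circ$ consist of the other elements of $S$, and put $D=\{1,\dots,n-1\}$. Then
$$|S^\circ|=\binom nm-\binom{n-1}{m-1}=\binom{|D|}m.\tag{4.2}$$

The key step is an acyclic matching, in the sense of discrete Morse theory. It was suggested by the collapsibility of the sum complexes of arithmetic progressions [LMR].

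**Lemma 4.2.** *There are a bijection $\tau$ from $S^\circ$ to the set of $m$-element subsets of $D$, and a linear ordering of $S^\circ$, with these properties:*

* *$\tau(\sigma)\subset\sigma$ for every $\sigma\in S^\circ$;*
* *if $\tau(\sigma)\subset\sigma'$ for some $\sigma'\ne\sigma$ in $S^\circ$, then $\sigma$ precedes $\sigma'$.*

*Proof.* For $0\le k\le m+1$, let $u_k$ have entries $1$ in positions $k,\dots,m$ and $0$ elsewhere. Let $\sigma\in S^\circ$. Since $\sigma_m-\sigma_0<n$, each $\sigma+u_k$ lies in $\mathcal P$. The values $F(\sigma+u_k)$ decrease weakly from $1$, at $k=0$, to $0$, at $k=m+1$.

Let $i(\sigma)$ be the largest $k$ with $F(\sigma+u_k)=1$, and put
$$z(\sigma)=\sigma_{i(\sigma)},\qquad\tau(\sigma)=\sigma\setminus z(\sigma).$$
If $\sigma_0=0$, then (4.1) gives $F(\sigma+u_1)\le0$, so $z(\sigma)=0$. If $\sigma_m=n$, it gives $F(\sigma+u_m)\ge1$, so $z(\sigma)=n$. Hence $\tau(\sigma)\subseteq D$ in all cases.

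Draw an arrow $\sigma\to\sigma'$ between distinct elements of $S^\circ$ whenever $\sigma'=\tau(\sigma)\cup x$ for some $x$. We claim that
$$x\text{ lies strictly between }z(\sigma)\text{ and }z(\sigma').\tag{4.3}$$
Write $i=i(\sigma)$ and $x=\sigma'_p$.

Suppose $x>z(\sigma)$. Then $p\ge i$. We have $\sigma'_k\ge\sigma_k+1$ for $i\le k\le p$, and the other entries agree. So $\sigma'+u_{p+1}\ge\sigma+u_i$, which gives $F(\sigma'+u_{p+1})\ge1$. Hence $i(\sigma')>p$ and $z(\sigma')>x$.

Suppose $x<z(\sigma)$. Then $p\le i$. We have $\sigma'_k\le\sigma_k-1$ for $p\le k\le i$, and the other entries agree. So $\sigma'+u_p\le\sigma+u_{i+1}$, which gives $F(\sigma'+u_p)\le0$. Hence $i(\sigma')<p$ and $z(\sigma')<x$. This proves (4.3).

Suppose there is a directed cycle, and let $z$ be the largest value of $z(\sigma)$ on it. Some arrow of the cycle removes the vertex $z$. By (4.3), every vertex inserted along the cycle is smaller than $z$. So $z$ is never restored, a contradiction.

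We can therefore order $S^\circ$ so that all arrows point forwards. The map $\tau$ is injective, because two elements with the same image would form a cycle of length two. By (4.2), it is bijective. ∎

### 4.2 Sufficiency

Put $\tau_c=\{1,\dots,m+1\}\setminus c$. Then
$$W_c=H([m+2],\tau_c)\cup\Delta^{\{1,\dots,m+1\}}.$$

**Lemma 4.3.** *If $X$ has left horn descent above $m$ and descent for $\Lambda^{m+1}_c$, then $W_c$ is local. Under (II), both $W_1$ and $W_{m+1}$ are local.*

*Proof.* The intersection $W_c\cap\Delta^{[m+1]}$ is $\Lambda^{m+1}_c$. Attaching $\Delta^{[m+1]}$ gives $H([m+2],\tau_c\cup\{m+2\})$. This is a cone with apex $0$ whose non-faces have at least $m+1$ elements. It is local by Lemma 2.1.

Under (II) this applies to $c=m+1$. Reversing the order of the vertices gives the case $c=1$. ∎

Assume (II) and descent for $W_2,\dots,W_m$. By Lemma 4.3, all the $W_c$ are local.

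Let $S$ be a slice in $\Delta^n$. Starting from $\langle S\rangle$, attach the simplices on the sets
$$\hat\sigma=\sigma\cup\{0,n\},\qquad\sigma\in S^\circ,$$
in the order given by Lemma 4.2. Let $K$ be the complex just before $\hat\sigma$ is attached, and put $\tau=\tau(\sigma)$. We claim that
$$K\cap\Delta^{\hat\sigma}=H(\hat\sigma,\tau)\cup\Delta^\sigma.\tag{4.4}$$

Certainly $\sigma\in K$. Let $A\subseteq\hat\sigma$ with $\tau\not\subseteq A$. If $|A\cap D|<m$, then $A$ lies in an $(m+1)$-element set containing $0$ and $n$, so $A\in\langle S\rangle$. Otherwise $A\cap D=\tau(\sigma')$ for some $\sigma'\ne\sigma$. Then $\sigma'$ precedes $\sigma$, and $A\subseteq\hat\sigma'\in K$.

Conversely, let $\tau\subseteq A\subseteq\hat\sigma$ with $A\in K$. No earlier $\hat\sigma'$ contains $\tau$, so $A\subseteq\rho$ for some $\rho\in S$. If $A\not\subseteq\sigma$, then $A$ contains $0$ or $n$. So $\rho$ is $\tau\cup0$ or $\tau\cup n$. Then $\tau(\rho)=\tau$, hence $\rho=\sigma$, a contradiction. This proves (4.4).

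If $0\in\sigma$, the right side of (4.4) is a copy of $\Lambda^{m+1}_0$. If $n\in\sigma$, it is a copy of $\Lambda^{m+1}_{m+1}$. If $\sigma\subseteq D$, it is a copy of some $W_c$. So every attachment is local.

The final complex is generated by simplices containing $0$, so it is a cone with apex $0$. It contains every subset of $[n]$ with at most $m$ elements, because $\tau$ is surjective. By Lemma 2.1 and left horn descent, it is local. Hence $\langle S\rangle$ is local, and (I) holds.

### 4.3 Necessity

Assume (I). Then (II) holds by [DJW, §3]. Fix $c$, put $n=m+2$, and define
$$F(\sigma)=\max\bigl(\sigma_m-n,\ \min(\sigma_0,\ \sigma_{c-1}-c)\bigr).$$
By Lemma 4.1, its zero set $S$ is a slice in $\Delta^n$. Evaluating $F$ shows that $S$ consists of:

* all $(m+1)$-element sets containing $0$ and $n$;
* the set $\{1,\dots,m+1\}$;
* the sets $[n]\setminus\{a,n\}$ for $1\le a<c$;
* the sets $[n]\setminus\{0,a\}$ for $c<a\le m+1$.

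For $a\in\tau_c$, the intersection of $\langle S\rangle$ with $\Delta^{[n]\setminus a}$ is therefore a left horn if $a<c$, and a right horn if $a>c$. The two faces missing from this horn contain every other element of $\tau_c$. So these horns can be filled independently of one another.

Filling them all gives $W_c$. By (II), the inclusion $\langle S\rangle\subset W_c$ is local. Since $\langle S\rangle$ is local, so is $W_c$.

### 4.4 Independence

Let $2\le c\le m$, and take for $X$ the simplicial set $W_c$ itself.

Suppose a complex $K$ on $V$ contains all edges. Then $X(K)$ is the set of monotone maps $f\colon V\to[m+2]$ with $f(A)\in W_c$ for all $A\in K$. So $K$ is local exactly when every such $f$ satisfies $f(V)\in W_c$. This criterion applies to all three cases below.

*The complex $W_c$ is not local.* The identity map violates the criterion.

*The complex $W_b$ is local for $2\le b\le m$ with $b\ne c$.* The identity does not map $W_b$ into $W_c$, because $\tau_c\cup0\in W_b$. Any other monotone map $f\colon[m+2]\to[m+2]$ has $f(j)=f(j+1)$ for some $j$. The set $\{0,b,m+2\}$ is gapped, so some $a\in\{j,j+1\}$ lies in $\tau_b$. Then $V\setminus a\in W_b$, and $f(V)=f(V\setminus a)\in W_c$.

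*Condition (II) holds.* Let $f\in X(\Lambda^n_0)$ with $n>m$. If $f(j)=f(j-1)$ for some $j\ge1$, then $f([n])=f([n]\setminus j)\in W_c$.

Otherwise $f$ is injective. Suppose that $f([n])$ contains a minimal non-face $A$ of $W_c$. Since $f([n]\setminus j)\in W_c$ for each $j\ge1$, every such $A$ contains $f(1),\dots,f(n)$. As $|A|=m+1\le n$, every such $A$ equals $\{f(1),\dots,f(n)\}$, and so does not contain $0$.

Thus $A=\tau_c\cup\{m+2\}$. Its minimum is $1$, so $f(0)=0$. But then $f([n])$ also contains the minimal non-face $\tau_c\cup0$, a contradiction.

So left horns above $m$ are local. Reversing the vertices exchanges $W_c$ with $W_{m+2-c}$ and gives the same for right horns. This completes the proof of Theorem B. ∎

**Example.** For $m=2$, let $X\subset\Delta^4$ consist of the simplices containing neither $013$ nor $134$. It has unique outer horn fillers above dimension $2$. It contains the slice $\{014,024,034,023,123,124\}$, whose inclusion into $X$ does not extend to $\Delta^4$.

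## 5. Proof of Corollary A′

Descent for all horns above $m$ implies every listed condition, by (2.3), Lemma 4.3 and Theorem B. Every listed condition implies the upper $(2m+1)$-Segal condition, by (2.3) and (I) ⇒ (II).

Suppose $X$ is Kan and upper $(2m+1)$-Segal. Apply Theorem A, for all three families of horns, to the image of $X$ under each functor in the conservative family. It follows that $X$ has descent for all horns above $m$. This proves the equivalences.

The statement about quasi-categories follows from Theorem A for inner horns, together with (2.3). It remains to check the examples. Case (a) is immediate.

For (b), all horn maps of a simplicial object in a regular Mal'cev category are regular epimorphisms [CKP]. Embed the category in sheaves for its regular epimorphism topology, enlarging the universe if necessary. This embedding is fully faithful, preserves finite limits, and sends regular epimorphisms to epimorphisms. Sheaves of sets are the $0$-truncated objects of the corresponding hypercomplete ∞-topos. So $X$ is Kan.

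In a semi-abelian category, a regular epimorphism is invertible exactly when its kernel is zero. This gives the statement about $N_n$ in that case.

For (c), the functors $\operatorname{Map}(T,-)$ reduce us to a simplicial group object $G$ in spaces. Each $\pi_kG$ is a simplicial group, hence a Kan complex by Moore's theorem. We claim that, for $\emptyset\ne J\subsetneq V$ and all $k\ge0$,
$$\pi_k\bigl(G(H(V,J))\bigr)\cong(\pi_kG)(H(V,J)).$$
By Lemma 2.1, the claim for $(V,J)$ implies that $G_V\to G(H(V,J))$ is surjective on all homotopy groups.

The claim is clear for $|J|=1$. For larger $J$, (2.2) gives
$$G(H(V,J))\simeq G(H(V,J'))\times_{G(H(V\setminus j,J'))}G_{V\setminus j}.$$
By induction, the map from $G_{V\setminus j}$ is surjective on all homotopy groups. The Mayer–Vietoris sequence then shows that each $\pi_k$ preserves this pullback. This proves the claim.

In particular, the horn maps of $G$ are surjective on $\pi_0$, so $G$ is Kan. A $\pi_0$-surjective map of group objects in spaces is an equivalence exactly when its fibre is contractible. This gives the statement about $N_n$. ∎

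## 6. Proof of Theorem C

We use only the following consequence of the 2-simplicial structure. For $0\le j<n$, the functor $s_j\colon X_{n-1}\to X_n$ is fully faithful, and there are adjunctions
$$d_j\dashv s_j\dashv d_{j+1}.$$
Write $\operatorname{map}$ for mapping spectra. For $J\subseteq[n]$, put
$$\mathcal K^n_J=\bigcap_{j\in J}\ker d_j\subseteq X_n.$$

### 6.1 Mutations

Define exact endofunctors of $X_n$ by
$$R_j=\operatorname{fib}(\mathrm{id}\to s_jd_j),\qquad L_j=\operatorname{cofib}(s_jd_{j+1}\to\mathrm{id}).$$
These are the usual mutation functors [BK] for the image of $s_j$.

**Lemma 6.1.**

1. *$R_j$ takes values in $\ker d_j$, and $L_j$ takes values in $\ker d_{j+1}$. Both preserve $\ker d_l$ for $l\notin\{j,j+1\}$.*
2. *$R_j\colon\ker d_{j+1}\to\ker d_j$ is an equivalence. If $j+1\in J$ and $j\notin J$, it restricts to an equivalence $\mathcal K^n_J\simeq\mathcal K^n_{J'}$, where $J'$ is obtained by replacing $j+1$ with $j$.*
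3. *If $d_{j+1}x=0$, then $d_{j+1}R_jx\simeq d_jx[-1]$.*

*Proof.* The first assertion of (1) holds because $s_j$ is fully faithful. For $l\notin\{j,j+1\}$, the simplicial identities show that $d_ls_jd_j$ and $d_ls_jd_{j+1}$ factor through $d_l$. This gives the second assertion.

Both $R_j$ and $L_j$ kill the image of $s_j$. Hence $L_jR_jx\simeq L_jx\simeq x$ for $x\in\ker d_{j+1}$. Likewise $R_jL_jy\simeq y$ for $y\in\ker d_j$. Together with (1), this proves (2).

Part (3) follows from $d_{j+1}s_j=\mathrm{id}$. ∎

**Lemma 6.2.** *The following are equivalent.*

* (a) *$N_n=0$ for all $n>m$.*
* (b) *$\mathcal K^n_J=0$ whenever $n>m$ and $|J|=m+1$.*
* (c) *For every sufficiently large $n$, there is some $J$ with $|J|=m+1$ and $\mathcal K^n_J=0$.*

*Proof.* By Lemma 6.1(2), every $\mathcal K^n_J$ with $|J|=m+1$ is equivalent to $Q_n=\mathcal K^n_{\{n-m,\dots,n\}}$. For $n>m$, the functor $s_0$ embeds $Q_n$ in $Q_{n+1}$. So (b) and (c) are equivalent. They imply (a), since $N_n\subseteq Q_n$.

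Assume (a). Then $Q_{m+1}=N_{m+1}=0$. Let $n>m+1$ and $x\in Q_n$. For $1\le l<n-m$, the face $d_lx$ lies in $Q_{n-1}$, which is zero by induction. Hence $x\in N_n=0$. ∎

### 6.2 Gapped cubes

When $0,n\in J$, let $O(n,J)$ denote the condition
$$\operatorname{map}(x,y)=0\quad\text{for all }x\in\mathcal K^n_{J\setminus0},\ y\in\mathcal K^n_{J\setminus n}.$$

**Lemma 6.3.** *Let $J\subset[n]$ be gapped, with $|J|\ge2$. The functor $\varphi\colon X_n\to X(H([n],J))$ is an equivalence if and only if $\mathcal K^n_J=0$ and, in the case $0,n\in J$, the condition $O(n,J)$ holds.*

*Proof.* For $E\subseteq J$, write $d_E$ for restriction to $[n]\setminus E$. By (2.1),
$$M(x,y)=\operatorname{fib}\bigl(\operatorname{map}(x,y)\to\operatorname{map}(\varphi x,\varphi y)\bigr)$$
is the total fibre of the cube $E\mapsto\operatorname{map}(d_Ex,d_Ey)$. It is exact in each variable.

Suppose $0,n\in J$, $x\in\mathcal K^n_{J\setminus0}$ and $y\in\mathcal K^n_{J\setminus n}$. For each nonempty $E$, one of $d_Ex$ and $d_Ey$ is zero. So in this case
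$$M(x,y)\simeq\operatorname{map}(x,y).\tag{6.1}$$
Since also $\ker\varphi=\mathcal K^n_J$, the stated conditions are necessary. Now assume that they hold.

*Full faithfulness.* Let $j\in J\setminus n$, and let $y$ lie in the image of $s_j$. Since $j+1\notin J$, the object $d_Ey$ is degenerate at the pair of vertices $j,j+1$ for every $E\subseteq J\setminus j$. By adjunction, deleting the vertex $j$ gives an equivalence
$$\operatorname{map}(w,d_Ey)\xrightarrow{\ \simeq\ }\operatorname{map}(d_{\{j\}}w,d_{E\cup j}y)\qquad\text{for all }w\in X_{[n]\setminus E}.\tag{6.2}$$
Hence $M(x,y)=0$. For arbitrary $y$, it follows that $M(x,y)\simeq M(x,R_jy)$.

Apply the functors $R_j$ for $j\in J\setminus n$ in turn. Since $J$ is gapped, Lemma 6.1(1) reduces us to $y\in\mathcal K^n_{J\setminus n}$. Dually, the functors $L_{j-1}$ for $j\in J\setminus0$ reduce us to $x\in\mathcal K^n_{J\setminus0}$.

If $J$ omits $0$ or $n$, then $x$ or $y$ is now zero. Otherwise $M(x,y)=0$ by (6.1) and $O(n,J)$. So $\varphi$ is fully faithful.

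*Essential surjectivity.* The essential image of $\varphi$ is now closed under fibres, cofibres and extensions. Let $z=(z_E)$ be an object of the limit (2.1). We induct on the number of $j\in J$ with $z_{\{j\}}\ne0$. If there are none, then $z=0$.

Suppose $z_{\{j\}}\ne0$ with $j<n$, and put $y=s_jz_{\{j\}}$. By (6.2), the projection
$$\operatorname{map}(z,\varphi y)=\lim_{E\ne\emptyset}\operatorname{map}(z_E,d_Ey)\longrightarrow\operatorname{map}(z_{\{j\}},z_{\{j\}})$$
is an equivalence. So there is a map $z\to\varphi y$ that is an equivalence at $\{j\}$.

If $z_{\{l\}}=0$, then $d_ly$ is a degeneracy of $z_{\{j,l\}}=0$, so it also vanishes. The fibre of $z\to\varphi y$ therefore has fewer nonzero singleton components than $z$. By induction it lies in the essential image, and hence so does $z$.

For $j=n$, argue dually with the cofibre of a map $\varphi(s_{n-1}z_{\{n\}})\to z$. ∎

Lemmas 6.2 and 6.3 prove part (1) of Theorem C. They reduce part (2) to the following statement.

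**Lemma 6.4.** *Assume $N_k=0$ for all $k>m$. Let $J\subseteq[n]$ contain $0$ and $n$ and have $m+1$ elements. Then $O(n,J)$ holds if and only if $d_0\colon N_m\to N_{m-1}$ is fully faithful.*

*Proof.* **Independence of $J$.** Suppose $j\notin J$ and $j+1\in J\setminus n$. Let $J'$ be obtained by replacing $j+1$ with $j$. Both categories in $O(n,J)$ lie in $\ker d_{j+1}$, and the equivalence $R_j$ carries them onto the two categories in $O(n,J')$.

We may therefore assume $J=\{0,\dots,m-1,n\}$. The condition becomes $\operatorname{map}(\mathcal A_n,\mathcal B_n)=0$, where
$$\mathcal A_n=\mathcal K^n_{\{1,\dots,m-1,n\}},\qquad\mathcal B_n=\mathcal K^n_{\{0,\dots,m-1\}}.$$

**Independence of $n$.** Let $n>m$. For $y\in\mathcal B_n$, the object $R_my$ lies in $\mathcal K^n_{\{0,\dots,m\}}$, which is zero by Lemma 6.2. Thus $y\simeq s_md_my$, and
$$\operatorname{map}(x,y)\simeq\operatorname{map}(d_mx,d_my)\qquad\text{for all }x\in X_n.$$
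The simplicial identities show that $d_m$ maps $\mathcal A_n$ to $\mathcal A_{n-1}$ and $\mathcal B_n$ to $\mathcal B_{n-1}$. We check that both functors are essentially surjective.

For $\mathcal B$, the functor $s_m$ is a section. Given $a\in\mathcal A_{n-1}$, put $x_1=s_0a$ and $x_{j+1}=R_jx_j[1]$ for $1\le j<m$. Induction using Lemma 6.1 gives
$$x_j\in\mathcal K^n_{\{1,\dots,m,n\}\setminus j},\qquad d_jx_j\simeq a.$$
So $x_m\in\mathcal A_n$ and $d_mx_m\simeq a$.

The conditions for $n$ and $n-1$ are therefore equivalent, and we may assume $n=m$.

**The case $n=m$.** Here $\mathcal A_m=N_m$. By Lemma 6.1(2), the functor $R_{m-1}\cdots R_0\colon N_m\to\mathcal B_m$ is an equivalence.

Let $a,b\in N_m$. For $1\le j<m$ we have $d_ja=0$, so $\operatorname{map}(a,R_jy)\simeq\operatorname{map}(a,y)$ for all $y$. Hence
$$\operatorname{map}(a,R_{m-1}\cdots R_0b)\simeq\operatorname{map}(a,R_0b)\simeq\operatorname{fib}\bigl(\operatorname{map}(a,b)\to\operatorname{map}(d_0a,d_0b)\bigr).$$
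This vanishes for all $a$ and $b$ exactly when $d_0$ is fully faithful on $N_m$. ∎

This completes the proof of Theorem C.
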